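\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\rk}{{\rm rank}}
\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}

\title[Galois triple covers of K3 surfaces]{A short proof of the classification of Galois triple covers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garbagnati and Penegini which classifies the normal Galois triple covers of a K3 surface. A congruence modulo 3 shows that every connected component of the branch locus is either an $A_2$-configuration or the support of an explicit nef divisor. This divisor determines the Kodaira dimension of the cover, whatever the singularities of the branch locus are.
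\end{abstract}

\maketitle

\section{Introduction}

Galois covers of K3 surfaces are best understood in Kodaira dimension 0: covers by K3 surfaces are treated in \cite{X}, covers by tori in \cite{F}, and the case of degree 3 also in \cite{B} (see \cite{KS} for characteristic 3). In arbitrary Kodaira dimension, the smooth double covers are described in \cite{G}. The normal Galois triple covers are classified by Garbagnati and Penegini in \cite{GP}, by means of the theory of \cite{M}.

The purpose of this note is to give a simpler proof of that classification, \cite[Theorem 1.2]{GP}. The constructions of non-Galois covers in the same paper are not considered here.

\begin{theorem}[Garbagnati--Penegini]\label{theo: main}
Let $S$ be a K3 surface and $f\colon X\ra S$ a normal Galois triple cover. Denote by $D_1,\ldots,D_n$, $n\geq 1$, the connected components of the branch locus, and by $\Lambda_{D_i}\subset NS(S)$ the lattice spanned by the irreducible components of $D_i$.
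\begin{enumerate}[\rm (1)]
\item $\kappa(X)=0$ if and only if every $\Lambda_{D_i}$ is negative definite. Then every $\Lambda_{D_i}$ is isometric to $A_2(-1)$, $n$ is $6$ or $9$, and the minimal model $X^{\circ}$ of $X$ has trivial canonical bundle.
\item $\kappa(X)=2$ if and only if some $\Lambda_{D_i}$ has signature $(1,\rk(\Lambda_{D_i})-1)$. Then $\Lambda_{D_j}\simeq A_2(-1)$ for all $j\neq i$.
\item $\kappa(X)=1$ if and only if no $\Lambda_{D_i}$ is indefinite and some $\Lambda_{D_i}$ is degenerate. Then the elliptic fibration of $X$ is induced by an elliptic fibration of $S$.
\end{enumerate}
Suppose moreover that $D_1$ is irreducible.
\begin{enumerate}[\rm (1)]
\setcounter{enumi}{3}
\item If $D_1^2=0$, then $\kappa(X)=1$.
\item If $D_1^2>0$, then $\kappa(X)=2$, $n\leq 10$ and $D_1^2=6d$, where $d=n-1+3k$ for an integer $k\geq -2$. If $D_1$ is also smooth, then
\[
\chi(X^{\circ})=5+n+5k,\quad K_{X^{\circ}}^2=8n-8+24k,\quad e(X^{\circ})=68+4n+36k.
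\]
\end{enumerate}
\end{theorem}

In two places we follow the body of \cite{GP} rather than its introduction. The triviality of the canonical bundle in (1) concerns the minimal model, as in \cite[Corollary 3.17]{GP}. The Euler number in (5) is that of \cite[Proposition 4.1]{GP}; the value $67+5n+36k$ in \cite[Theorem 1.2]{GP} is a misprint, incompatible with Noether's formula when $n>1$.\\

The proof in \cite{GP}, which is the only one we know, has three main parts. The Kodaira dimension is read from the moving part of the ramification divisor, using the canonical resolution. The negative definite components of the branch locus are found from the classification of root lattices and their discriminant groups. The invariants come from the formulae of \cite{M}, after showing that the singularities are negligible and locating all the $(-1)$-curves. We need none of these steps.

In Section \ref{sec: branch} we prove the one new ingredient, Lemma \ref{lemma: nef}: if $D_i$ is not an $A_2$-configuration and $T_i$ is the sum of its components $\Gamma$ with $D_i\Gamma<0$, then $2D_i-T_i$ is nef. Subtracting $T_i/2$ from $D_i$ is the simplest instance of peeling in the theory of open surfaces, see \cite{Fu,Mi}; the point is that for a triple cover nothing else has to be subtracted.

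In Section \ref{sec: minimal} we construct the minimal model directly, as a cover of a surface with cusps. This is the argument of \cite[Lemma 1]{B} with a smooth branch curve added; see also \cite[Remark 3]{R}, and \cite[Theorem 3.1]{G} for double covers.

In Section \ref{sec: classification} we prove Theorem \ref{theo: main}. The arithmetic which gives $d=n-1+3k$ is the same as in \cite[Proposition 4.1]{GP}. As a byproduct we get a numerical formula for $\kappa(X)$, Corollary \ref{cor: numerical}.\\

\textbf{Notation and conventions.} Surfaces are complex, projective and irreducible. The Kodaira dimension and the minimal model of a singular surface are those of a resolution. We write $\chi$ for $\chi(\oo)$, $e$ for the topological Euler number and $\sim$ for linear equivalence. Elliptic fibrations need not have a section. An \emph{$A_2$-configuration} on a K3 surface is the union of two smooth rational curves meeting transversally in one point. References to \cite{GP} use the numbering of the arXiv version.

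\section{Galois triple covers of K3 surfaces: the branch locus}\label{sec: branch}

\begin{say}\label{say: K3}
We use the following textbook facts on a K3 surface $S$, see \cite[Chapters 1 and 2]{H}.
\begin{enumerate}[(a)]
\item $e(S)=24$, and $NS(S)$ is an even lattice of signature $(1,\rho-1)$ with $\rho\leq 20$. So the orthogonal complement of a class of positive square is negative definite, and that of a nonzero class of square 0 is negative semidefinite.
\item By adjunction, an irreducible curve $\Gamma$ with $\Gamma^2<0$ is smooth and rational, with $\Gamma^2=-2$. A smooth curve $\Gamma$ has $e(\Gamma)=-\Gamma^2$.
\item By Riemann--Roch, $h^0(E)\geq 2+E^2/2$ for every effective divisor $E\neq 0$.
\item If $E\neq 0$ is effective and nef and $E^2=0$, then $E$ is linearly equivalent to a positive multiple of the fiber of an elliptic fibration $S\ra\PP^1$ \cite[Chapter 2, Proposition 3.10]{H}.
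\end{enumerate}
\end{say}

\begin{say}\label{say: data}
From now on $f\colon X\ra S$ is as in Theorem \ref{theo: main}. By Kummer theory $X$ is the normalization of $S$ in a field $\C(S)(\sqrt[3]{\varphi})$. Reducing coefficients modulo 3, write ${\rm div}(\varphi)=2B+C-3L$, where $B$ and $C$ are effective and $D:=B+C$ is reduced. Thus
\begin{equation}\label{eq: data}
2B+C\sim 3L.
\end{equation}
Locally $X$ is the normalization of $z^3=u^2v$, where $u$ and $v$ are equations of $B$ and $C$. So $f$ is \'etale over $S\setminus D$ and has ramification index 3 over each component of $D$; in particular $D=D_1+\cdots+D_n$. Replacing $\varphi$ by $\varphi^{-1}$ exchanges $B$ and $C$, so their roles are symmetric.
\end{say}

We call an irreducible component $\Gamma$ of $D$ a \emph{tail} if $D\Gamma<0$, and we denote by $T_i$ the sum of the tails contained in $D_i$.

\begin{lemma}\label{lemma: nef}
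\begin{enumerate}[\rm (i)]
\item A tail is a smooth rational curve which meets exactly one other component of $D$, transversally and in one point. One of these two curves lies in $B$ and the other in $C$.
\item If $D_i$ is not an $A_2$-configuration, then $P_i:=2D_i-T_i$ is an effective nef divisor with support $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Gamma$ be a tail, say in $B$. Put $b=(B-\Gamma)\Gamma\geq 0$ and $c=C\Gamma\geq 0$. From $\Gamma^2+b+c<0$ we get $\Gamma^2=-2$ and $b+c\leq 1$. By \eqref{eq: data}, $-4+2b+c$ is a multiple of 3. Hence $(b,c)=(0,1)$.

(ii) Since $D_i\leq P_i\leq 2D_i$, we only have to show that $P_i\Gamma\geq 0$ for each component $\Gamma$ of $D_i$. We may assume that $\Gamma$ lies in $B$.

If $\Gamma$ is a tail, then its neighbour is not, for otherwise by (i) the two curves would make up $D_i$, which would be an $A_2$-configuration. So $P_i\Gamma=2D\Gamma-\Gamma^2=0$.

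If $\Gamma$ is not a tail, then by (i) all the tails meeting it lie in $C$. So $T_i\Gamma\leq C\Gamma$, and
\[
P_i\Gamma\ \geq\ (2B+C)\Gamma\ =\ D\Gamma+B\Gamma\ \geq\ 0+\Gamma^2\ \geq\ -2.
\]
But $(2B+C)\Gamma$ is a multiple of 3, so it is in fact non-negative.
\end{proof}

To pass from $S$ to the cover, let $X'\ra X$ be a resolution which is an isomorphism over the smooth locus, and let $g\colon X'\ra S$ be the induced morphism. Fix a nowhere vanishing holomorphic 2-form $\omega$ on $S$.

\begin{lemma}\label{lemma: support}
The effective canonical divisor $K:={\rm div}(g^*\omega)$ has support $g^{-1}(D)$. Consequently, if $E$ is an effective divisor supported in $D$, there is an integer $a>0$ such that
\begin{equation}\label{eq: plurigenera}
h^0(X',maK)\geq h^0(S,mE)\quad\mbox{for all }m\geq 1.
\end{equation}
\end{lemma}

\begin{proof}
The divisor $K$ is defined by the Jacobian of $g$, which has no zeros over $S\setminus D$. A component of $g^*D$ is either contracted by $g$, or dominates a component of $D$ with ramification index 3. In both cases the Jacobian vanishes along it. This proves the first claim. It follows that $g^*E\leq aK$ for large $a$, and pulling back sections gives \eqref{eq: plurigenera}.
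\end{proof}

\section{Galois triple covers of K3 surfaces: the minimal model}\label{sec: minimal}

The following construction covers both of the minimal models which occur in Theorem \ref{theo: main}.

\begin{proposition}\label{prop: minimal}
Suppose that $D$ is the disjoint union of $r$ $A_2$-configurations and of a divisor $\Delta$, which is either zero or a smooth irreducible curve with $\Delta^2>0$. Then
\[
K_{X^{\circ}}^2=\tfrac{4}{3}\Delta^2,\qquad e(X^{\circ})=72-8r+2\Delta^2.
\]
If $\Delta=0$, the canonical bundle of $X^{\circ}$ is trivial.
\end{proposition}

\begin{proof}
Contracting the $A_2$-configurations gives a normal projective surface $\overline{S}$ with $r$ cusps. Each cusp $p$ has a neighbourhood $U\simeq\mathbb{B}/(\Z/3\Z)$, disjoint from $\Delta$, where $\mathbb{B}\subset\C^2$ is a ball and the action is free outside the origin; see \cite{A} and \cite[Chapter III]{BHPV}. Let $h\colon Y\ra\overline{S}$ be the normalization of $\overline{S}$ in $\C(X)$. Away from the cusps it coincides with $f$.

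Over $U\setminus\{p\}$ the map $h$ is an unramified triple cover. It is connected, because the monodromy around a contracted branch curve is a 3-cycle. Since $\pi_1(U\setminus\{p\})=\Z/3\Z$, it is the universal cover $\mathbb{B}\setminus\{0\}$, and by normality $h^{-1}(U)\simeq\mathbb{B}$. So there is exactly one point of $Y$ over $p$, and it is smooth. Along the smooth curve $\Delta$ the cover has the local form $z^3=x$. Hence $Y$ is a smooth projective surface, and $h^*\Delta=3R$ with $R\simeq\Delta$ and $R^2=\Delta^2/3$.

Outside the $r$ points over the cusps, the pullback of $\omega$ has divisor $2R$. Therefore $K_Y\sim 2R$. As $R$ is zero or irreducible of positive square, $K_Y$ is nef. So $Y=X^{\circ}$, and the claims on the canonical bundle follow. Finally, an $A_2$-configuration has Euler number 3 and $e(\Delta)=-\Delta^2$, so
\[
e(Y)=3e(S\setminus D)+r+e(\Delta)=3(24-3r+\Delta^2)+r-\Delta^2=72-8r+2\Delta^2.\qedhere
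\]
\end{proof}

\section{Galois triple covers of K3 surfaces: the classification}\label{sec: classification}

\begin{proof}[Proof of Theorem \ref{theo: main}]
Let $P$ be the sum of the divisors $P_i$ over those $D_i$ which are not $A_2$-configurations. By Lemma \ref{lemma: nef} it is effective and nef, so exactly one of the following three cases occurs.

\medskip

\emph{Case $P=0$.} All the $D_i$ are $A_2$-configurations. By Proposition \ref{prop: minimal}, $X^{\circ}$ has trivial canonical bundle and $e(X^{\circ})=72-8n$. So $\kappa(X)=0$. A smooth projective surface with trivial canonical bundle is either a K3 surface, with $e=24$, or an Abelian surface, with $e=0$ \cite[Chapter VI]{BHPV}. Accordingly $n=6$ or $n=9$.

\medskip

\emph{Case $P^2>0$.} By \eqref{eq: plurigenera} and \ref{say: K3}(c) we have $h^0(maK)\geq 2+m^2P^2/2$, so $\kappa(X)=2$. Choose $i$ with $P_i^2>0$. Since $P_i^{\perp}$ is negative definite, $\Lambda_{D_i}$ has signature $(1,\rk(\Lambda_{D_i})-1)$. For $j\neq i$ the lattice $\Lambda_{D_j}\subset P_i^{\perp}$ contains no nonzero nef class, so $D_j$ is an $A_2$-configuration by Lemma \ref{lemma: nef}.

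\medskip

\emph{Case $P\neq 0$ and $P^2=0$.} Being nef of square 0, the divisor $P$ is orthogonal to each of its components. It is disjoint from the other components of $D$. Hence all the $\Lambda_{D_i}$ lie in $P^{\perp}$ and are negative semidefinite. If $P_i$ is a summand of $P$, then $P_i\Gamma=P\Gamma=0$ for every component $\Gamma$ of $D_i$, so $\Lambda_{D_i}$ is degenerate.

By \ref{say: K3}(d), $P$ defines an elliptic fibration $\pi\colon S\ra\PP^1$, whose general fiber $F$ is orthogonal to $D$ and so disjoint from it. Thus $g^{-1}(F)\ra F$ is \'etale, and the Stein factorization of $\pi\circ g$ is an elliptic fibration $\psi$ on $X'$. By Lemma \ref{lemma: support} the general fiber of $\psi$ is disjoint from $K$, so every pluricanonical map contracts it. On the other hand $h^0(aK)\geq h^0(P)\geq 2$. Therefore $\kappa(X)=1$, and the elliptic fibration given by the pluricanonical systems is $\psi$, which is induced by $\pi$.

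\medskip

In the first case all the lattices are negative definite. In the second they are all non-degenerate, and one contains a class of positive square. In the third one of them is degenerate, and none contains a class of positive square. So each of the lattice conditions in (1), (2), (3) holds in its own case and in no other. This proves (1), (2) and (3). It also proves (4), where $\Lambda_{D_1}=\Z D_1$ is degenerate.

It remains to prove (5). By (2), $\kappa(X)=2$ and $D_2,\ldots,D_n$ are $A_2$-configurations. The components of $D$ span a lattice of rank $2n-1\leq 20$, so $n\leq 10$. We may assume that $D_1$ lies in $C$. For $j\geq 2$ both components of $D_j$ are tails, so by Lemma \ref{lemma: nef}(i) we have $D_j=B_j+C_j$ with $B_j$ in $B$ and $C_j$ in $C$. Note that $(2B_j+C_j)^2=-6$. Writing $L^2=2k$ with $k\in\Z$ and squaring \eqref{eq: data}, we find
\[
18k=D_1^2-6(n-1).
\]
That is, $D_1^2=6d$ with $d=n-1+3k$. From $d\geq 1$ and $n\leq 10$ we get $3k\geq -8$, so $k\geq -2$. If $D_1$ is smooth, Proposition \ref{prop: minimal} with $\Delta=D_1$ and $r=n-1$ gives
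\[
K_{X^{\circ}}^2=8d=8n-8+24k,\qquad e(X^{\circ})=80-8n+12d=68+4n+36k,
\]
and Noether's formula $12\chi=K^2+e$ gives $\chi(X^{\circ})=5+n+5k$.
\end{proof}

Since the divisors $P_i$ are explicit, one can also find $\kappa(X)$ without computing any signature.

\begin{corollary}\label{cor: numerical}
Let $t_i$ be the number of tails in $D_i$ and let $\delta=\max_i\,(2D_i^2+t_i)$. Then $\kappa(X)$ is $0$, $1$ or $2$ according as $\delta$ is negative, zero or positive.
\end{corollary}

\begin{proof}
If $D_i$ is an $A_2$-configuration, then $2D_i^2+t_i=-2$. Otherwise the proof of Lemma \ref{lemma: nef} shows that $P_iT_i=0$ and $D_iT_i=-t_i$, so $0\leq P_i^2=2D_iP_i=2(2D_i^2+t_i)$. Hence $\delta<0$ if and only if $P=0$, and $\delta>0$ if and only if $P^2>0$. The claim follows from the three cases above.
\end{proof}

\end{document}
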